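\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent\textbf{Proof.} }{\hfill$\rule{5pt}{5pt}$\par\medskip}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{Step #1.} }
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\bS}{\mathbb S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf Anticipating stochastic differential equations\\[2mm] driven by L\'evy processes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
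We prove an existence and uniqueness theorem for systems of stochastic differential equations driven by a L\'evy process, in which the initial value and the drift, diffusion and jump coefficients may all depend on the entire path of the noise. The integrals are forward integrals, and the coefficients are only measurable in time. They have $\kappa>2$ derivatives in space and $\alpha>1$ Malliavin derivatives in the future. The theorem is false for $\kappa<2$ and for $\alpha=1$. The main step is an inequality of L\'epingle type for the iterated Riemann sums of Skorohod integrals. It shows that the processes in the anticipating It\^o formula of Al\`os, Le\'on and Vives \cite{ALV} have a canonical rough path lift.
\end{abstract}

\section{Introduction}

One of the main reasons for extending the It\^o calculus to non-adapted integrands is to solve equations whose data depend on the future of the noise (see, for instance, Skorohod \cite{Sko}, Nualart and Pardoux \cite{NP}, Russo and Vallois \cite{RV}, or Nualart \cite{Nu}). Al\`os and Nualart \cite{AN} on the Wiener space, and Al\`os, Le\'on and Vives \cite{ALV} for L\'evy processes, built such a calculus for integrands with two Malliavin derivatives in the future. Since it contains the adapted calculus, one expects it to come with an existence and uniqueness theorem for the equation in $\R^d$
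\begin{align}\label{eq:sde}
X_t={}&\xi+\int_0^t b(s,X_s)\,ds+\sum_{k=1}^m\int_0^t\sigma^k(s,X_s)\,d^-W^k_s\nonumber\\
&+\int_0^t\!\int_{|z|\le1}\gamma(s,z,X_{s-})\,\widetilde N(ds,dz)+\int_0^t\!\int_{|z|>1}\gamma(s,z,X_{s-})\,N(ds,dz).
\end{align}
Here $W$ and $N$ are the Brownian part and the jump measure of a L\'evy process, and $\xi$, $b$, $\sigma^k$ and $\gamma$ depend on the whole of $(W,N)$. The Brownian integral is the forward integral of \cite{RV}. The jump integrals are pathwise, as in \cite{ALV}.

The obstacle is a loss of derivatives. Each anticipating integration uses up one Malliavin derivative of the integrand, so the estimates for the Picard iteration do not close. The known results avoid this by means of special structure. Ocone and Pardoux \cite{OP} allow an anticipating initial value and drift, and use the flow of a deterministic diffusion coefficient. Kohatsu-Higa, Le\'on and Nualart \cite{KLN} treat several types of random coefficients through path properties of the Brownian motion. For equations written with the Skorohod integral, which we do not consider here, see Buckdahn \cite{Bu} for the scalar Brownian case and Le\'on, M\'arquez-Carreras and Vives \cite{LMV} for linear equations with jumps.

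Rough path theory gives another route. Coutin, Friz and Victoir \cite{CFV} solve anticipating Stratonovich equations with arbitrary random vector fields that do not depend on time, and Friz and Zhang \cite{FZ} provide the pathwise theory with jumps. Coefficients that are irregular in time have been handled by martingale methods, which require them to be adapted (see Bailleul and Riedel \cite{BR}, Friz, Hocquet and L\^e \cite{FHL}, or Allan and Pieper \cite{AP}). As far as we know, no general theorem covers systems whose diffusion coefficient is both anticipating and merely measurable in time, even without jumps.

The aim of this article is to prove such a theorem for every L\'evy process. Suppose that the coefficients take values in a Hilbert space of vector fields embedded in $C_b^\kappa$, with $\kappa>2$. Suppose also that $\sigma^k$ and $\gamma1_{\{|z|\le1\}}$ have $\alpha>1$ square-integrable derivatives in the future and satisfy the usual trace conditions. We show that \eqref{eq:sde} has a global solution, which is the limit of the Euler scheme (Theorem \ref{T:main}). It is unique in a class that contains all the processes considered in \cite{ALV}. No Malliavin regularity is asked of $\xi$ or $b$. Under local hypotheses we obtain a unique solution up to explosion. Neither exponent can be lowered: existence fails for $\alpha=1$, and uniqueness fails for every $\kappa<2$ (Proposition \ref{P:sharp}). In particular, It\^o's Lipschitz condition is not sufficient in the anticipating setting.

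The main new ingredient is Theorem \ref{T:iter}, which bounds the variation of the iterated Riemann sums of two Skorohod integrals, uniformly in the partition. To prove it we reveal most of the noise at time zero and keep a small fraction hidden. A Skorohod integral is then the conditional expectation of an It\^o integral with respect to the hidden part. Doing this twice, we write the iterated sums as the conditional expectation of a martingale transform, plus a trace term. The splitting is the one in Mehler's formula, and its use is in the spirit of Pisier's proof of Meyer's inequalities \cite{Pi}. Different martingale descriptions of Skorohod integrals are given by Peccati, Thieullen and Tudor \cite{PTT}.

The other ingredients are known. The martingale inequality is due to Friz and Zorin-Kranich \cite{FZK}. The deterministic equations are solved in \cite{FZ} and in Chevyrev et al.\ \cite{CFKMZ}, from which we also take the device of a driver with values in a space of vector fields. Our passage from rough integrals to Riemann sums follows ideas of Davie \cite{Da}, Perkowski and Pr\"omel \cite{PP}, and Allan et al.\ \cite{AKLP}.

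The article is divided as follows. Section \ref{sec:2} fixes the framework and states the results that we quote. Section \ref{sec:3} contains the estimates for Skorohod integrals. In Section \ref{sec:4} we integrate controlled processes, and Section \ref{sec:5} deals with equation \eqref{eq:sde}.

\section{Preliminaries}\label{sec:2}

Throughout, $V$ and $V'$ are separable Hilbert spaces, and tensors and operators carry the Hilbert--Schmidt norm. For a path $Y$ we write $Y_{s,t}=Y_t-Y_s$. Processes are measurable but need not be adapted. The abbreviation ucp means uniformly on $[0,T]$ in probability.

\subsection{The annihilation and creation operators}

We work on the completed canonical space of the \emph{noise} $\omega=(W,N)$. Here $W$ is an $m$-dimensional Brownian motion on $[0,T]$, and $N$ is an independent Poisson measure with intensity $dt\,\nu(dz)$, where $\nu$ is any L\'evy measure. Until the end of Section \ref{sec:3}, $\nu$ may be any $\sigma$-finite measure on a standard Borel space. We refer to \cite{ALV,La,Nu,SUV} for the facts in this subsection.

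A point $a$ consists of a time $t_a\in[0,T]$ and a \emph{mark}, which is either an index $k\in\{1,\dots,m\}$ or a jump size $z$. Let $\mu$ be $dt$ on each Brownian mark and $dt\,\nu(dz)$ on the jump marks. Let $M$ be $dW^k$ on the mark $k$ and $\widetilde N=N-\mu$ on the jump marks. This normalization differs from that of \cite{ALV} by a factor $z$. We identify a time interval with the set of points whose time belongs to it.

An \emph{integrand} is an element $u$ of $L^2(P\otimes\mu;V)$, with norm $\|u\|$. It has a chaos expansion $u_a=\sum_kI_k(g_k(a;\cdot))$ in multiple integrals with respect to $M$. The annihilation operator is denoted by $D$. Its adjoint $\delta(u)=\sum_kI_{k+1}(g_k)$ is the Skorohod integral, and it extends the It\^o integral. We put $\delta_t(u)=\delta(u1_{[0,t]})$.

If $a$ has a jump mark, $\omega\pm a$ is obtained by adding or removing the atom $a$, and $D_aF=F(\omega+a)-F(\omega)$. If $a$ has a Brownian mark, $D_a$ is the Malliavin derivative and we set $\omega\pm a=\omega$.

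A \emph{test variable} is a function of class $C_b^\infty$ of finitely many variables $M(Q)$ with $\mu(Q)<\infty$. Test variables are dense in the domain $\mathbb D^{1,2}$ of $D$. For a test variable $K$ and $F\in\mathbb D^{1,2}$, we have $KF\in\mathbb D^{1,2}$ and
\begin{equation}\label{eq:prod}
D_a(KF)=F\,D_aK+K(\omega+a)\,D_aF .
\end{equation}
For $\varphi\in L^1(P\otimes\mu)$, let $\Lambda(\varphi)=\sum_k\int_0^T\varphi_{t,k}\,dt+\int\varphi_a(\omega-a)\,N(da)$. By Mecke's formula, for bounded $K$,
\begin{equation}\label{eq:mecke}
E[K\Lambda(\varphi)]=E\int K(\omega+a)\,\varphi_a\,\mu(da).
\end{equation}

An integrand is \emph{elementary} if it is a finite sum of terms $K1_Q$ of the following form. The variable $K$ is a $V$-valued polynomial in finitely many $M(Q_i)$ with $\mu(Q_i)<\infty$. The set $Q$ is the product of a time interval with either one Brownian mark or a set of jump marks of finite measure. By duality and the product rule,
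\begin{equation}\label{eq:elem}
\delta(K1_Q)=K\,M(Q)-\Lambda(1_Q\,DK).
\end{equation}

\subsection{The space of integrands}

For $j\ge0$, let $u^{[j]}$ be the integrand obtained by restricting every kernel $g_k(a;c_1,\dots,c_k)$ of $u$ to the set where exactly $j$ of the times $t_{c_i}$ exceed $t_a$. The sum $u=\sum_ju^{[j]}$ is orthogonal. We say that $u$ has \emph{future order less than $n$} if $u^{[j]}=0$ for all $j\ge n$. For $n=1$ this means that $u$ is adapted. The integrand has \emph{$\alpha$ derivatives in the future} if
\[
\|u\|_{(\alpha)}^2=\sum_{j\ge0}(1+j)^\alpha\|u^{[j]}\|^2<\infty .
\]
The terminology comes from the following identities, which are read off the kernels:
\begin{align}
E\int_{\{t_c>t_a\}}|D_cu_a|^2\,d\mu^{\otimes2}&=\sum_jj\,\|u^{[j]}\|^2,\label{eq:fut}\\
E\int_{\{t_c\wedge t_{c'}>t_a\}}|D_{c'}D_cu_a|^2\,d\mu^{\otimes3}&=\sum_jj(j-1)\,\|u^{[j]}\|^2.\nonumber
\end{align}
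We denote by $\B(V)$ the space of integrands for which
\[
\|u\|_\B=\inf\Big\{\sum_l\sqrt{n_l}\,\|u_l\|:\ u=\sum_lu_l,\ u_l\text{ has future order less than }n_l\Big\}
\]
is finite. Grouping the $u^{[j]}$ in dyadic blocks, we see that
\[
\|u\|_{(1)}\le\|u\|_\B\le C_\alpha\|u\|_{(\alpha)},\qquad\alpha>1 .
\]
In particular, $\B$ contains the space $\mathbb L_F$ of \cite{AN,ALV}.

The elementary integrands are dense in $\B(V)$. Indeed, truncating the chaos expansion preserves the future order. An integrand with a finite expansion is an $L^2$ limit of elementary integrands of no higher degree, and on integrands of bounded degree the norms $\|\cdot\|$ and $\|\cdot\|_\B$ are equivalent.

\subsection{Variation norms and rough paths}\label{sub:2.3}

For a function $\Xi_{s,t}$ of two times, $\|\Xi\|_p$ is the supremum of $(\sum_i|\Xi_{s_i,s_{i+1}}|^p)^{1/p}$ over finite increasing sequences in $[0,T]$. For a path we apply this to its increments. Partitions $\pi=\{t_i\}$ of $[0,T]$ are deterministic, $|\pi|$ is the mesh, and $\|\Xi\|_{p,\pi}$ is the same supremum over sequences in $\pi$. For $s\in\pi$ and $t\ge s$, put
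\[
S^\pi_{s,t}(Z,Y)=\sum_{s\le t_i<t}Z_{s,t_i}\otimes Y_{t_i,t_{i+1}\wedge t}.
\]
Young's inequality gives $\|S^\pi(Z,Y)\|_{1,\pi}\le C\|Z\|_{p,\pi}\|Y\|_{q,\pi}$ when $1/p+1/q>1$.

We use two martingale inequalities. Let $B$ be a square-integrable c\`adl\`ag martingale in a Hilbert space. L\'epingle's inequality (see \cite{Le,FZK}) states that
\begin{equation}\label{eq:lep}
E\|B\|_p^2\le C_p\,E|B_T|^2,\qquad p>2 .
\end{equation}
If $B$ is real and $G$ is a real adapted c\`adl\`ag process, then \cite{FZK} (Theorem 1.1) gives
\begin{equation}\label{eq:fzk}
E\|S^\pi(G,B)\|_{r,\pi}\le C_r\big(E\|G\|_{2r}^2\big)^{1/2}\big(E|B_T|^2\big)^{1/2},\qquad r>1 .
\end{equation}

We also use two deterministic results. They are proved in \cite{FZ}, and in \cite{CFKMZ} (Section 3) for Banach spaces. Let $2<p<3$, and let $Z$ and $Y$ be c\`adl\`ag paths of finite $p$-variation in $V'$ and $V$. Let $\bS$ be $V'\otimes V$-valued, with $\bS_{0,\cdot}$ c\`adl\`ag, $\|\bS\|_{p/2}<\infty$ and
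\begin{equation}\label{eq:chen}
\bS_{s,t}=\bS_{0,t}-\bS_{0,s}-Z_{0,s}\otimes Y_{s,t}.
\end{equation}
Following Gubinelli \cite{Gu}, a c\`adl\`ag path $H$ in a Hilbert space is \emph{controlled by $Z$} if
\[
H_{s,t}=H'_sZ_{s,t}+R_{s,t},\qquad\|H'\|_p+\|R\|_{p/2}<\infty,
\]
for a c\`adl\`ag path $H'$ of Hilbert--Schmidt operators. If $X$ is controlled and $\R^d$-valued and $f$ is of class $C^2$, then $f(X)$ is controlled, with derivative $\nabla f(X)X'$.

\begin{itemize}
\item[(R1)] Let $H$ be controlled by $Z$, with values in $\cL(V,\R^d)$. The sums of $H_{t_i}Y_{t_i,t_{i+1}}+H'_{t_i}\bS_{t_i,t_{i+1}}$ over partitions of $[0,t]$ converge to a c\`adl\`ag path $\cI_t$, the rough integral. The remainder $\rho_{s,t}=\cI_{s,t}-H_sY_{s,t}-H'_s\bS_{s,t}$ satisfies $\rho_{t-,t}=0$ and
\[
\|\rho\|_{p/3}\le C_p\big(\|R\|_{p/2}\|Y\|_p+\|H'\|_p\|\bS\|_{p/2}\big).
\]
\item[(R2)] Let $Z=Y$, $\xi\in\R^d$ and $f\in C_b^\kappa(\R^d;\cL(V,\R^d))$ with $\kappa>p$. There is a unique path $X$, controlled by $Y$ with $X'=f(X)$, such that $X-\xi$ is the rough integral of $f(X)$. Two sets of data give solutions with
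\[
\sup_t|X_t-\widetilde X_t|\le C\big(|\xi-\widetilde\xi|+\|Y-\widetilde Y\|_p+\|\bS-\widetilde\bS\|_{p/2}\big),
\]
where $C$ is uniform on bounded sets of data.
\end{itemize}
These results apply in particular to step paths that are constant between the points of $\pi$, with $S^\pi$ in the role of $\bS$. The rough integral is then a Riemann sum, and the equation is the Euler recursion.

\section{Variation estimates for the Skorohod integral}\label{sec:3}

\subsection{A martingale representation}

Suppose that the noise is realized on a larger probability space as
\[
W^k=W^{\circ,k}+\lambda(k)^{1/2}\,\widehat W^k,\qquad N=N^\circ+\widehat N .
\]
Here $\lambda$ is a function of the mark with finitely many values in $(0,1]$, $\widehat W$ is a Brownian motion, and $\widehat N$ is an independent Poisson measure with intensity $\lambda\mu$. The pair $(\widehat W,\widehat N)$ is independent of a $\sigma$-algebra $\cG$ for which $(W^\circ,N^\circ)$ is measurable. We then say that \emph{the fraction $\lambda$ of the noise is hidden}.

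Let $(\cG_t)$ be the augmented filtration generated by $\cG$ and by $(\widehat W,\widehat N)$ up to time $t$. Let $\widehat M$ be $\lambda^{-1/2}d\widehat W^k$ on the mark $k$ and $\lambda^{-1}(\widehat N-\lambda\mu)$ on the jump marks.

\begin{lemma}\label{L:hidden}
Let $h$ be $(\cG_t)$-predictable and square-integrable, and let $B_t=\int_{[0,t]}h\,d\widehat M$. Then $B$ is a martingale, $E|B_T|^2\le\|h\|^2/\min\lambda$, and for every test variable $K$,
\[
E[K(\omega)B_T]=E\int D_aK(\omega)\,h_a\,\mu(da).
\]
\end{lemma}

\begin{proof}
The bound follows from the It\^o isometry. Given $\cG$, we regard $K(\omega)$ as a functional of $(\widehat W,\widehat N)$. Its gradient is $\lambda^{1/2}DK$ on the Brownian marks. It is $DK$ on the jump marks, where the intensity is now $\lambda\mu$. The identity is thus the duality relation for the noise $(\widehat W,\widehat N)$, in which the powers of $\lambda$ cancel.
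\end{proof}

Now let $\theta$ be a function of the mark with finitely many values in $[\frac12,1)$. The \emph{$\theta$-splitting} of the noise consists of five independent pieces: two Brownian motions $W'$, $\widehat W$, and three Poisson measures $N^\circ$, $\widehat N$, $N'$ with intensities $\theta\mu$, $(1-\theta)\mu$, $(1-\theta)\mu$. We put
\[
\omega=\big(\theta W'+\sqrt{1-\theta^2}\,\widehat W,\ N^\circ+\widehat N\big),\quad
\omega'=(W',\,N^\circ+N'),\quad\cG=\sigma(W',N^\circ,N').
\]
The hidden fraction is $1-\theta^2$ on the Brownian marks and $1-\theta$ on the jump marks. Let $\omega^{(t)}$ be the noise that has the increments of $\omega$ on $[0,t)$ and those of $\omega'$ on $[t,T]$. For an integrand $u$ with kernels $g_k$, let $u^\theta$ have the kernels
\[
g_k(a;c_1,\dots,c_k)\prod_{i:\ t_{c_i}>t_a}\theta(c_i)^{-1}.
\]

\begin{lemma}\label{L:rep}
Assume that $\|u^\theta\|<\infty$. The field $h_a=u_a^\theta(\omega^{(t_a)})$ is $(\cG_t)$-predictable, $\|h\|=\|u^\theta\|$ and $E[h_a|\omega]=u_a$. Moreover, $u1_{[0,t]}$ is in the domain of $\delta$, and
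\[
\delta_t(u)=E[B_t|\omega],\qquad\text{where }B_t=\int_{[0,t]}h\,d\widehat M .
\]
\end{lemma}

\begin{proof}
The noise $\omega^{(t)}$ has the law of $\omega$, and it involves the hidden pieces only strictly before $t$. This gives the first two claims.

Let $Q$ be a set of finite measure on which $\theta$ is constant. The conditional expectation of $M(Q)(\omega^{(t)})$ given $\omega$ is $M(Q)(\omega)$ if $Q\subset[0,t)$, and $\theta M(Q)(\omega)$ if $Q\subset[t,T]$. The pieces of the splitting are independent over disjoint sets, so products over disjoint sets can be conditioned factor by factor. By density, conditioning $I_k(g)(\omega^{(t)})$ on $\omega$ multiplies its kernel by $\prod_{t_{c_i}>t}\theta(c_i)$. This is Mehler's formula, and it yields $E[h_a|\omega]=u_a$.

Lemma \ref{L:hidden} now gives $E[KB_t]=E\int_{[0,t]}D_aK\,u_a\,\mu(da)$ for every test variable $K$, which is the last claim.
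\end{proof}

\begin{proposition}\label{P:first}
Let $u\in\B(V)$. The process $\delta_t(u)$ is well defined and has a c\`adl\`ag version. For $p>2$ and disjoint intervals $J_i$,
\begin{equation}\label{eq:first}
E\|\delta_\cdot(u)\|_p^2\le C_p\|u\|_\B^2,\qquad\sum_iE|\delta(u1_{J_i})|^2\le8\|u\|_\B^2 .
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $u$ has future order less than $n$, and take $\theta=1-\frac1{2n}$. Since $\theta^n\ge\frac12$, we have $\|u^\theta\|\le2\|u\|$. The martingale of Lemma \ref{L:rep} therefore satisfies $E|B_T|^2\le8n\|u\|^2$.

Integrate the path $B$ against a regular conditional law given $\omega$. By dominated convergence, this gives a c\`adl\`ag version of $\delta_\cdot(u)$, and $\|\delta_\cdot(u)\|_p\le E[\|B\|_p|\omega]$. Inequality \eqref{eq:lep} and the orthogonality of martingale increments give \eqref{eq:first} with $n\|u\|^2$ in place of $\|u\|_\B^2$. The general case follows by summing over a decomposition of $u$, since $\delta$ is closed.
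\end{proof}

\subsection{The iterated sums}

The following estimate is the main tool of the paper. It asks for no more regularity than Proposition \ref{P:first}.

\begin{theorem}\label{T:iter}
Let $r>1$, $u'\in\B(V')$ and $u\in\B(V)$. Put $Z=\delta_\cdot(u')$ and $Y=\delta_\cdot(u)$. Then, for every partition $\pi$,
\[
E\|S^\pi(Z,Y)\|_{r,\pi}\le C_r\,\|u'\|_\B\,\|u\|_\B,
\]
where $C_r$ depends only on $r$.
\end{theorem}

\begin{proof}
The argument has five steps.

\step1 We begin with some reductions. By bilinearity and \eqref{eq:first}, it suffices to obtain the bound $C_r\sqrt{nn'}\,\|u'\|\|u\|$ when $u'$ and $u$ have future orders less than $n'$ and $n$. By truncation, we may assume that their chaos expansions are finite and that $V$ and $V'$ have finite dimension.

Let $\eta'$ and $\eta$ be independent standard Gaussian vectors in $V'$ and $V$. Every tensor $\Xi$ satisfies $|\Xi|\le CE|\langle\Xi,\eta'\otimes\eta\rangle|$ with a universal constant, and the mean of $\|\langle u,\eta\rangle\|^2$ is $\|u\|^2$. By Minkowski's inequality, it is therefore enough to treat $V=V'=\R$.

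Finally, for $s,t\in\pi$,
\[
S^\pi_{s,t}(Z,Y)+S^\pi_{s,t}(Y,Z)=Z_{s,t}Y_{s,t}-\sum_{s\le t_i<t}Z_{t_i,t_{i+1}}Y_{t_i,t_{i+1}} .
\]
The $r$-variation of the right-hand side is at most $\|Z\|_{2r}\|Y\|_{2r}+\sum_i|Z_{t_i,t_{i+1}}Y_{t_i,t_{i+1}}|$. By \eqref{eq:first}, its expectation obeys the required bound. Hence we may exchange $Z$ and $Y$, and we assume that $n'\le n$.

\step2 We split the noise for the first time, with $\theta=1-\frac1{2n}$. Let $h$ be the field that Lemma \ref{L:rep} associates with $u$, so that
\[
\|h\|\le2\|u\|,\qquad E[h_a|\omega]=u_a .
\]
The five pieces of the splitting together form a new noise $\bar\omega$, whose marks are copies of those of $\omega$. For $g\in L^2(\mu)$ we have $I_1(g)(\omega)=I_1(\iota g)(\bar\omega)$, where $\iota g$ equals $\theta g$, $\sqrt{1-\theta^2}\,g$, $g$, $g$ and $0$ on the marks of $W'$, $\widehat W$, $N^\circ$, $\widehat N$ and $N'$, respectively. At each point, the isometry $\iota$ sends a proportion $\lambda\le1/n$ of the mass $g^2d\mu$ to the marks of $(\widehat W,\widehat N)$, and the rest to the other marks. It does not change times.

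The identity $I_k(g)(\omega)=I_k(\iota^{\otimes k}g)(\bar\omega)$ is clear for products of indicators of disjoint sets, so it holds for all $g$. Let $g'_k$ be the kernels of $u'$. Then $Z(\omega)$ is the Skorohod integral process, with respect to $\bar\omega$, of the integrand $\bar u$ with kernels $\iota^{\otimes(k+1)}g'_k$.

\step3 We now split the noise $\bar\omega$. Take $\bar\theta=\frac12$ on the marks of $(\widehat W,\widehat N)$, and $\bar\theta=\theta':=1-\frac1{2n'}$ on the other marks. In the computation of $\|\bar u^{\bar\theta}\|^2$, each future variable of a kernel contributes the factor
\[
(1-\lambda)\,\theta'^{-2}+4\lambda\le\theta'^{-2}(1+4/n).
\]
There are fewer than $n'\le n$ such variables, so $\|\bar u^{\bar\theta}\|^2\le4e^4\|u'\|^2$. The fraction of $\bar\omega$ that is hidden is at least $1/(2n')$. Hence Lemmas \ref{L:hidden} and \ref{L:rep}, together with \eqref{eq:lep}, give a martingale $G$ in the filtration of this second splitting such that
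\begin{equation}\label{eq:G}
E[G_t|\bar\omega]=Z_t(\omega),\qquad E\|G\|_{2r}^2\le C_r\,n'\|u'\|^2 .
\end{equation}

Let $(W^*,N^*)$ be the part of $(\widehat W,\widehat N)$ that is hidden again in the second splitting, and let $\cG^*$ be generated by all the other independent pieces. The pair $(W^*,N^*)$ is a hidden part of the original noise $\omega$. Its fraction is $\frac34(1-\theta^2)$ on the Brownian marks and $\frac12(1-\theta)$ on the jump marks, and both numbers are at least $1/(4n)$.

The corresponding filtration $(\cG^*_t)$ contains the filtrations of both splittings. Thus $G$ is adapted to it and $h$ is predictable. Let $B^*$ be the $(\cG_t^*)$-martingale that Lemma \ref{L:hidden} associates with $h$ and this hidden part. Then $E|B^*_T|^2\le16n\|u\|^2$, and \eqref{eq:fzk} and \eqref{eq:G} give
\begin{equation}\label{eq:GB}
E\|S^\pi(G,B^*)\|_{r,\pi}\le C_r\sqrt{nn'}\,\|u'\|\|u\| .
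\end{equation}

\step4 We compare $S^\pi(Z,Y)$ with $S^\pi(G,B^*)$. Fix $s\le t_i$ in $\pi$, let $J=(t_i,t_{i+1}]$, and let $K$ be a test variable. Apply Lemma \ref{L:hidden} to $G_{s,t_i}h1_J$, truncating $G_{s,t_i}$ and passing to the limit in $L^2$. Then condition on $\bar\omega$, and afterwards on $\omega$. We get
\[
E[K\,G_{s,t_i}B^*_{t_i,t_{i+1}}]=E\int_JDK\;G_{s,t_i}\,h\,d\mu=E\int_JDK\;Z_{s,t_i}\,h\,d\mu=E\int_JDK\;Z_{s,t_i}\,u\,d\mu .
\]
On the other hand, duality, \eqref{eq:prod} and \eqref{eq:mecke} give
\[
E[K\,Z_{s,t_i}Y_{t_i,t_{i+1}}]=E\int_JDK\;Z_{s,t_i}\,u\,d\mu+E\big[K\Lambda(1_J\,u\,DZ_{s,t_i})\big].
\]
Since $K$ is arbitrary, summing over $i$ yields, for $s,t\in\pi$,
\begin{equation}\label{eq:key}
S^\pi_{s,t}(Z,Y)=E\big[S^\pi_{s,t}(G,B^*)\,\big|\,\omega\big]+\sum_{s\le t_i<t}\Lambda\big(1_{(t_i,t_{i+1}]}\,u\,DZ_{s,t_i}\big).
\end{equation}
The first term on the right is controlled by \eqref{eq:GB} and Jensen's inequality.

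\step5 It remains to bound the last sum in \eqref{eq:key}. Put $\Phi_a=\max\{|D_aZ_t|:t\in\pi,\ t<t_a\}$. The absolute value of the sum is at most $2\Lambda(1_{(s,t]}|u|\Phi)$. So its $r$-variation is at most $2\Lambda(|u|\Phi)$, whose expectation is at most $2\|u\|\|\Phi\|$ by \eqref{eq:mecke}.

For $t<t_a$ we have $D_aZ_t=\delta_t(1_{[0,t_a)}D_au')$, and the integrand $1_{[0,t_a)}D_au'$ has future order less than $n'$. We apply \eqref{eq:first} for each $a$, integrate in $a$, and use \eqref{eq:fut}:
\[
\|\Phi\|^2\le Cn'\int\|1_{[0,t_a)}D_au'\|^2\mu(da)\le Cn'^2\|u'\|^2\le Cnn'\|u'\|^2 .
\]
This finishes the proof.
\end{proof}

\subsection{The rough path of a Skorohod process}

A \emph{Skorohod process} is a process $Y=A+\delta_\cdot(u)$, where $u\in\B(V)$ and $A$ is any process with c\`adl\`ag paths of finite variation. The processes in the It\^o formula of \cite{ALV} have this form.

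We say that nonnegative random variables indexed by partitions are \emph{negligible} if they are bounded by $\Gamma\zeta_\pi+\zeta'_\pi$, where $\Gamma$ is a finite random variable and, as $|\pi|\to0$, $E|\zeta_\pi|\to0$ and $\zeta'_\pi\to0$ almost surely. Negligible variables tend to zero in probability.

\begin{proposition}\label{P:lift}
Let $Z$ and $Y$ be Skorohod processes. The sums $S^\pi_{0,\cdot}(Z,Y)$ converge ucp, as $|\pi|\to0$, to a c\`adl\`ag process $\bS_{0,\cdot}$. Define $\bS=\bS(Z,Y)$ by \eqref{eq:chen}. Then, almost surely, $\bS_{t-,t}=0$ for all $t$ and $\|\bS\|_r<\infty$ for all $r>1$. Moreover, $\|\bS-S^\pi\|_{r,\pi}$ is negligible for every $r>1$.
\end{proposition}

\begin{proof}
By bilinearity there are three cases. If $Y$ has finite variation, $S^\pi_{0,t}$ tends to $\int_{(0,t]}Z_{0,s-}\otimes dY_s$. If $Z$ has finite variation, then
\[
S^\pi_{0,t}=\int_{(0,t]}dZ_s\otimes Y_{s^+\wedge t,\,t}\longrightarrow\int_{(0,t]}dZ_s\otimes Y_{s,t},
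\]
where $s^+$ is the first point of $\pi$ in $[s,T]$. In both cases the convergence is pathwise and uniform in $t$, by dominated convergence. The $1$-variations of $S^\pi$ and $\bS$ are bounded by the total variation of one path times the oscillation of the other.

Now let $Z=\delta_\cdot(u')$ and $Y=\delta_\cdot(u)$. If $u'$ and $u$ are elementary, \eqref{eq:elem} shows that each process is a finite sum of terms $K\,W^k_{t'\wedge t,\,t''\wedge t}$, plus a process whose total variation has all moments. By the first two cases and the It\^o theory, $S^\pi_{0,\cdot}$ converges for the norm $E\sup_t|\cdot|$. Theorem \ref{T:iter} and \eqref{eq:first} give $E\sup_t|S^\pi_{0,t}|\le C\|u'\|_\B\|u\|_\B$, so this convergence extends by density to all $u'$ and $u$.

Fix a partition $\pi_0$ and let $|\pi|\to0$ with $\pi\supset\pi_0$. Theorem \ref{T:iter} and Fatou's lemma bound $E\|\bS\|_{r,\pi_0}$. Letting $\pi_0$ increase to a dense set and using right continuity, we obtain
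\[
E\|\bS\|_r\le C_r\|u'\|_\B\|u\|_\B .
\]

In all cases the jump of $S^\pi_{0,\cdot}$ at $t$ tends to $Z_{0,t-}\otimes Y_{t-,t}$, so $\bS_{t-,t}=0$. On $\pi$, the function $\bS-S^\pi$ is the increment of $\bS_{0,\cdot}-S^\pi_{0,\cdot}$. Hence, for $1<r'<r$,
\[
\|\bS-S^\pi\|_{r,\pi}\le\Big(2\sup_t|\bS_{0,t}-S^\pi_{0,t}|\Big)^{1-r'/r}\,\|\bS-S^\pi\|_{r',\pi}^{r'/r}.
\]
This tends to zero almost surely in the first two cases, and in $L^1$ in the third by H\"older's inequality.
\end{proof}

\section{Integration of controlled processes}\label{sec:4}

We call a process $H$ \emph{controlled} if there are $p\in(2,3)$, a Skorohod process $Z$ and a process $H'$ such that almost every path of $H$ is controlled by $Z$ with derivative $H'$. The $\R^d$-valued controlled processes include all the $\R^d$-valued Skorohod processes. The class is stable under random $C^2$ maps, and in particular under multiplication by arbitrary random variables.

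In this section $H$ is a controlled process with values in $\cL(V,\R^d)$.

\subsection{Riemann sums}

Let $Y$ be a $V$-valued Skorohod process. Let $\cI$ be the rough integral of $H$ built with $\bS=\bS(Z,Y)$, and put
\[
\cI^\pi_t(Y)=\sum_{t_i<t}H_{t_i}Y_{t_i,t_{i+1}\wedge t},\qquad\cE^\pi=\cI-\cI^\pi(Y).
\]

\begin{lemma}\label{L:err}
Fix $\omega$ such that $Z$, $Y$ and $\bS$ have the path properties of Propositions \ref{P:first} and \ref{P:lift}. For every path $H$ controlled by $Z(\omega)$ we have, as $|\pi|\to0$,
\[
\|\cE^\pi\|_{p/2,\pi}+\sup_t|\cE^\pi_t|\le C_p\big(|H'_0|+\|H'\|_p\big)\|\bS-S^\pi\|_{p/2,\pi}+o(1).
\]
\end{lemma}

\begin{proof}
Both $\bS_{s,t}$ and the remainder $\rho_{s,t}$ of (R1) are continuous functions of the values at $s$ and $t$ of the c\`adl\`ag path $(\cI,H,H',Y,Z,\bS_{0,\cdot})$. They vanish when the two values agree, and also for the pair of times $(t-,t)$. By compactness of $[0,T]$, they tend to zero uniformly as $t-s\to0$.

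For $t_i\le t\le t_{i+1}$ we have $\cE^\pi_{t_i,t}=H'_{t_i}\bS_{t_i,t}+\rho_{t_i,t}$. So it is enough to estimate $\cE^\pi$ on $\pi$. The remainders contribute at most
\[
\sum_i|\rho_{t_i,t_{i+1}}|\le\|\rho\|_{p/3}^{p/3}\,\max_i|\rho_{t_i,t_{i+1}}|^{1-p/3}=o(1).
\]
By \eqref{eq:chen}, $\sum_{s\le t_i<t}\bS_{t_i,t_{i+1}}=(\bS-S^\pi)_{s,t}$ for $s,t\in\pi$. Since $1/p+2/p>1$, Young's inequality gives the stated bound for the partial sums of $H'_{t_i}\bS_{t_i,t_{i+1}}$.
\end{proof}

\begin{proposition}\label{P:int}
The variables $\sup_t|\cE^\pi_t|$ are negligible. In particular $\cI$ depends only on $H$ and $Y$, and we write $\cI=\int H_-\,dY$. Furthermore:
\begin{itemize}
\item[i)] Almost surely, $\cI_{s,t}-H_sY_{s,t}$ has finite $r$-variation for all $r>1$. Thus $\cI$ is controlled by $Y$, with derivative $H$.
\item[ii)] There is a finite random variable $\Gamma\ge1$ such that, for all $u\in\B(V)$ and all $\pi$,
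\[
E\Big[\Gamma^{-1}\sup_t|\cI^\pi_t(\delta_\cdot(u))|\Big]\le\|u\|_\B .
\]
The same bound holds for $\int H_-\,d\delta_\cdot(u)$.
\end{itemize}
\end{proposition}

\begin{proof}
The first claim follows from Lemma \ref{L:err} and Proposition \ref{P:lift}. Statement i) holds because $\cI_{s,t}-H_sY_{s,t}=H'_s\bS_{s,t}+\rho_{s,t}$.

For ii), let $Y=\delta_\cdot(u)$ and apply (R1) to the paths frozen at the points of $\pi$. This bounds $\sup_t|\cI_t^\pi(Y)|$ by $\|Y\|_p+\|S^\pi(Z,Y)\|_{p/2,\pi}$ times a finite random variable that does not depend on $u$ or $\pi$. Write $Z=A+\delta_\cdot(u')$. Then $\|S^\pi(A,Y)\|_{1,\pi}\le\|A\|_1\|Y\|_p$, and we conclude by \eqref{eq:first} and Theorem \ref{T:iter}. Fatou's lemma gives the bound for the limit.
\end{proof}

When $Y$ has finite variation, $\int H_-\,dY$ is the Stieltjes integral, by dominated convergence.

\subsection{The forward integral}

Fix a Brownian mark $k$. In this subsection we write $W$ for $W^k$ and $D_r$ for $D_{r,k}$, and we regard a process $\sigma$ as an integrand carried by this mark. The forward integral of \cite{RV} is the ucp limit
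\[
\int_0^tg_s\,d^-W_s=\lim_{\eps\downarrow0}\int_0^tg_s\dot W^\eps_s\,ds,\qquad\dot W^\eps_s=\eps^{-1}W_{s,(s+\eps)\wedge T}.
\]
A process $\sigma$ with $\|\sigma\|_{(1)}<\infty$ \emph{has a trace} $D^-\sigma$ if
\[
\nabla^\eps_s\sigma:=\frac1\eps\int_s^{(s+\eps)\wedge T}D_r\sigma_s\,dr\ \longrightarrow\ D^-\sigma_s\quad\text{in }L^1([0,T];V),\text{ in probability}.
\]
This follows from the condition that defines $\mathbb L^{1,2,f}_-$ in \cite{ALV}. Adapted processes have trace zero.

\begin{proposition}\label{P:fwd}
If $\sigma\in\B(V)$ has a trace, then $H\sigma$ is forward integrable and
\[
\int_0^tH_s\sigma_s\,d^-W_s=\int_0^tH_{s-}\,d\delta_s(\sigma)+\int_0^tH_s\,D^-\sigma_s\,ds .
\]
\end{proposition}

\begin{proof}
Put $\Sigma^\eps_s=\sigma_s\dot W^\eps_s-\nabla^\eps_s\sigma$. It suffices to show that, for every $\sigma\in\B(V)$,
\begin{equation}\label{eq:claim}
\int_0^\cdot H_s\Sigma^\eps_s\,ds\ \longrightarrow\ \int_0^\cdot H_{s-}\,d\delta_s(\sigma)\qquad\text{ucp}.
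\end{equation}

\step1 Let $\sigma=K1_{(t',t'']}$ be elementary. Then $\nabla^\eps\sigma\to1_{(t',t'']}DK$ in $L^1([0,T];V)$ almost surely. By \eqref{eq:elem}, we only need to check that $\int_0^\cdot g_s\dot W^\eps_s\,ds\to\int g_-\,dW$ ucp for the controlled process $g=HK$. We have
\[
\int_0^tg_s\dot W_s^\eps\,ds=\frac1\eps\int_0^\eps\sum_{i\ge0:\ \tau+i\eps<t}g_{\tau+i\eps}\,W_{\tau+i\eps,\,(\tau+(i+1)\eps)\wedge T}\;d\tau .
\]
The inner sum differs from the Riemann sum along $\{0,\tau,\tau+\eps,\dots,T\}$ by at most $2\sup|g|\sup_{|r-s|\le\eps}|W_{s,r}|$. The errors of these Riemann sums are negligible, so their average over $\tau$ tends to zero in probability. This proves \eqref{eq:claim} for elementary $\sigma$.

\step2 We show that the left-hand side of \eqref{eq:claim} tends to zero ucp as $\|\sigma\|_\B\to0$, uniformly in $\eps$. Let $t_i=(i\eps)\wedge T$, let $\pi$ be the corresponding partition, and let $[s]$ be the largest multiple of $\eps$ not exceeding $s$. With $\sigma_s=0$ for $s<0$, put
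\[
\sigma^0_r=\frac1\eps\int_{[r]}^r\sigma_s\,ds,\qquad\sigma^1_r=\frac1\eps\int_{r-\eps}^{[r]}\sigma_s\,ds,\qquad Y^l=\delta_\cdot(\sigma^l).
\]
These averages involve only earlier times, so they increase neither the future order nor the $L^2$ norm. Hence $\|\sigma^l\|_\B\le\|\sigma\|_\B$ for $l=0,1$.

For elementary $\sigma$, \eqref{eq:elem} shows that $\eps\Sigma^\eps_s$ is the Skorohod integral of $r\mapsto\sigma_s1_{(s,s+\eps]}(r)$. The isometry formula for $\delta$, \eqref{eq:fut} and Fubini's theorem then give
\begin{equation}\label{eq:Sigma}
\eps\,E\int_0^T|\Sigma^\eps_s|^2ds\le\|\sigma\|_{(1)}^2\le\|\sigma\|_\B^2,\qquad\int_{t_i}^{t_{i+1}}\Sigma^\eps_s\,ds=Y^0_{t_i,t_{i+1}}+Y^1_{t_{i+1},t_{i+2}} .
\end{equation}
For fixed $\eps$, the map $\sigma\mapsto\Sigma^\eps$ is continuous from $\B(V)$ to $L^1(\Omega\times[0,T];V)$. So \eqref{eq:Sigma} holds on all of $\B(V)$.

Write $H_s=H_{[s]}+H_{[s],s}$ and use the identity in \eqref{eq:Sigma} on every complete interval before $t$. In the terms containing $Y^1$, write $H_{t_i}=H_{t_{i+1}}-H_{t_i,t_{i+1}}$. The Cauchy--Schwarz inequality yields
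\begin{align*}
\sup_t\Big|\int_0^tH_s\Sigma^\eps_s\,ds\Big|\le{}&\sup_t|\cI^\pi_t(Y^0)|+\sup_t|\cI^\pi_t(Y^1)|\\
&+\Gamma_\eps\Big[\Big(\eps\int_0^T|\Sigma_s^\eps|^2ds\Big)^{1/2}+\Big(\sum_i|Y^1_{t_i,t_{i+1}}|^2\Big)^{1/2}\Big],
\end{align*}
where
\[
\Gamma_\eps=\sup_t|H_t|+\Big(\frac1\eps\int_0^T|H_{[s],s}|^2ds\Big)^{1/2}+\Big(\sum_i|H_{t_i,t_{i+1}}|^2\Big)^{1/2}.
\]
The variables $\Gamma_\eps$ are bounded in probability. Indeed, the expressions in parentheses are sums of $|H_{s,t}|^2$ over disjoint intervals, or averages of such sums. If $Z=A+\delta_\cdot(u')$, then
\[
|H_{s,t}|\le\sup|H'|\,\big(|A_{s,t}|+|\delta(u'1_{(s,t]})|\big)+|R_{s,t}| .
\]
Here $A$ and $R$ have finite $2$-variation, and the second bound in \eqref{eq:first} applies to $u'$. The claim of this step now follows from Proposition \ref{P:int} ii), \eqref{eq:Sigma} and \eqref{eq:first}.

\step3 By Proposition \ref{P:int} ii), the right-hand side of \eqref{eq:claim} is also continuous in $\sigma$. Since the elementary integrands are dense, Steps 1 and 2 give \eqref{eq:claim} in general.
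\end{proof}

\subsection{The pathwise jump integral}

The pathwise integral with respect to $\widetilde N$ over $\{|z|\le1\}$ is the ucp limit, as $\eps\downarrow0$, of the Stieltjes integrals over $\{\eps<|z|\le1\}$. It involves the values of the integrand at the atoms of $N$. So we consider measurable $V$-valued fields $\gamma_a(\omega)$ defined for all $\omega$ and all points $a=(s,z)$ with a jump mark. The analogue of the trace condition is
\begin{equation}\label{eq:jtrace}
\int_{\{|z|\le1\}}|\gamma_a(\omega)-\gamma_a(\omega-a)|\,N(da)<\infty\qquad\text{almost surely}.
\end{equation}
It holds for predictable $\gamma$. By \eqref{eq:mecke}, it holds whenever $E\int_{\{|z|\le1\}}|\gamma_a(\omega+a)-\gamma_a(\omega)|\,\mu(da)$ is finite.

\begin{proposition}\label{P:jump}
Assume that $u=\gamma1_{\{|z|\le1\}}$ belongs to $\B(V)$ and that \eqref{eq:jtrace} holds. Then the following pathwise integral exists, and
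\[
\int_0^t\!\int_{|z|\le1}H_{s-}\gamma_{s,z}\,\widetilde N(ds,dz)=\int_0^tH_{s-}\,d\delta_s(u)+\int_0^t\!\int_{|z|\le1}H_{t_a-}\big(\gamma_a(\omega)-\gamma_a(\omega-a)\big)N(da).
\]
\end{proposition}

\begin{proof}
Let $u^\eps=\gamma1_{\{\eps<|z|\le1\}}$. We have $\delta_t(u^\eps)=\Lambda(u^\eps1_{[0,t]})-\int_{[0,t]}u^\eps d\mu$. For elementary integrands carried by $\{\eps<|z|\le1\}$ this is \eqref{eq:elem}, and it extends by density because this set has finite measure. Therefore the stated formula holds with $u^\eps$ and $\{\eps<|z|\le1\}$ in place of $u$ and $\{|z|\le1\}$.

Dominated convergence in a fixed decomposition of $u$ shows that $\|u^\eps-u\|_\B\to0$. We let $\eps\downarrow0$, using Proposition \ref{P:int} ii) and \eqref{eq:jtrace}.
\end{proof}

\section{The anticipating equation}\label{sec:5}

\subsection{Existence and uniqueness}

We consider \eqref{eq:sde} with coefficients of the form
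\[
b(t,x)=f(x)b_t,\qquad\sigma^k(t,x)=f(x)\sigma^k_t,\qquad\gamma(t,z,x)=f(x)\gamma_{t,z},
\]
where $b$, $\sigma^k$ and $\gamma$ are $V$-valued. General coefficients are covered by taking for $V$ a Hilbert space of vector fields continuously embedded in $C_b^\kappa(\R^d;\R^d)$, $2<\kappa<3$, and setting $f(x)v=v(x)$. The Sobolev space $\mathsf H^l(\R^d;\R^d)$ with $l>2+d/2$ is an example. Our hypotheses are the following.
\begin{itemize}
\item[(H1)] $\xi$ is any $\R^d$-valued random variable. The field $f$ may also be random, and for some $\kappa>2$ it belongs to $C_b^\kappa(\R^d;\cL(V,\R^d))$ almost surely.
\item[(H2)] $\int_0^T|b_t|\,dt<\infty$ almost surely.
\item[(H3)] Each $\sigma^k$ belongs to $\B(V)$ and has a trace.
\item[(H4)] $\gamma1_{\{|z|\le1\}}$ belongs to $\B(V)$, and \eqref{eq:jtrace} holds.
\end{itemize}
Let $u\in\B(V)$ be equal to $\sigma^k$ on the mark $k$ and to $\gamma1_{\{|z|\le1\}}$ on the jump marks. We associate with the coefficients the Skorohod process
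\[
Y_t=\delta_t(u)+\int_0^t\Big(b_s+\sum_kD^-\sigma^k_s\Big)ds+\int_{[0,t]}\big(\gamma_a(\omega)-1_{\{|z|\le1\}}\gamma_a(\omega-a)\big)N(da).
\]
The Euler scheme along $\pi$ is defined by
\[
X^\pi_0=\xi,\qquad X^\pi_{t_{i+1}}=X^\pi_{t_i}+f(X^\pi_{t_i})\,Y_{t_i,t_{i+1}} .
\]
By Propositions \ref{P:fwd} and \ref{P:jump}, this amounts to freezing the state variable in \eqref{eq:sde} on each interval of $\pi$.

\begin{theorem}\label{T:main}
Assume (H1)--(H4). Then all the integrals in \eqref{eq:sde} exist for every controlled process $X$, and the following statements hold.
\begin{itemize}
\item[i)] Equation \eqref{eq:sde} has a controlled solution $X$ on $[0,T]$.
\item[ii)] Let $\tau\le T$ be any random time. Every controlled process that satisfies \eqref{eq:sde} on $[0,\tau]$ coincides there with $X$, almost surely.
\item[iii)] $\max_{t\in\pi}|X^\pi_t-X_t|\to0$ in probability as $|\pi|\to0$.
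\end{itemize}
\end{theorem}

\noindent\textbf{Remarks.}
\begin{itemize}
\item[a)] Suppose that the integrands of a solution of \eqref{eq:sde} themselves satisfy (H2)--(H4) with $V=\R^d$. By Propositions \ref{P:fwd} and \ref{P:jump}, this solution is a Skorohod process, hence controlled. So ii) covers every solution to which the calculus of \cite{ALV} applies.
\item[b)] If $\xi$ and $f$ are deterministic and $b$, $\sigma^k$ and $\gamma$ are predictable, then $X$ is adapted by iii), and it is the It\^o solution.
\end{itemize}

\begin{proof}
We reduce the equation to a rough one, and then argue path by path.

\step1 Let $X$ be a controlled process. Then $H=f(X)$ is controlled. By Propositions \ref{P:fwd} and \ref{P:jump}, all the integrals in \eqref{eq:sde} exist, and the equation is equivalent to
\begin{equation}\label{eq:abs}
X_t=\xi+\int_0^tf(X_{s-})\,dY_s .
\end{equation}

\step2 Fix $2<p<\kappa\wedge3$ and let $\bS=\bS(Y,Y)$. By Propositions \ref{P:first} and \ref{P:lift}, we can apply (R2) for almost every $\omega$. Let $X(\omega)$ be the path that it provides, and let $\cE^\pi$ be the error of Lemma \ref{L:err} for $H=f(X)$ and $Z=Y$. Then
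\[
X_{t_{i+1}}=X_{t_i}+f(X_{t_i})Y_{t_i,t_{i+1}}+\cE^\pi_{t_i,t_{i+1}} .
\]
Thus, on $\pi$, both $X$ and $X^\pi$ solve the equation of (R2) with the coefficient $(v,y)\mapsto f(x)v+y$. Their drivers are the step paths in $V\oplus\R^d$ obtained from $(Y,\cE^\pi)$ and $(Y,0)$. By Young's inequality, the distance between these drivers, together with their iterated sums, is at most
\[
C\|\cE^\pi\|_{p/2,\pi}\big(1+\|Y\|_p+\|\cE^\pi\|_{p/2,\pi}\big).
\]
Also, $\|S^\pi\|_{p/2,\pi}\le\|\bS\|_{p/2}+\|\bS-S^\pi\|_{p/2,\pi}$.

Hence Lemma \ref{L:err} and the estimate in (R2) show that $\max_{t\in\pi}|X_t^\pi-X_t|\to0$ along every sequence of partitions for which $|\pi|\to0$ and $\|\bS-S^\pi\|_{p/2,\pi}(\omega)\to0$. By Proposition \ref{P:lift}, every sequence with mesh tending to zero has a subsequence along which this holds almost surely.

Applying this to the dyadic partitions and using right continuity, we see that $X$ is measurable. Statement iii) then follows by the subsequence criterion. Moreover, $X$ is a controlled process with $X'=f(X)$, and it satisfies \eqref{eq:abs} by Proposition \ref{P:int}. This proves i).

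\step3 Let $\widetilde X$ be a controlled process that satisfies \eqref{eq:abs} on $[0,\tau]$. Put $U=\xi+\int f(\widetilde X_-)\,dY$ on $[0,T]$. By Proposition \ref{P:int} i), $U$ is controlled by $Y$ with derivative $f(\widetilde X)$, and its remainder has finite $r$-variation for every $r>1$.

Since $U=\widetilde X$ on $[0,\tau]$, the Riemann sums of $f(U)$ and $f(\widetilde X)$ agree there. So, on $[0,\tau]$, $U-\xi$ is the rough integral of $f(U)$ with derivative $\nabla f(U)f(U)$, built with $\bS(Y,Y)$. On this interval $U$ and $f(U)$ have finite $p$-variation, and the remainder has finite $p/2$-variation, for the exponent $p$ of Step 2. The uniqueness in (R2), applied on $[0,\tau(\omega)]$, gives $\widetilde X=U=X$ there.
\end{proof}

The restrictions at infinity can be removed in the usual way.

\begin{corollary}\label{C:loc}
\begin{itemize}
\item[i)] Let $b(t,x)$, $\sigma^k(t,x)$ and $\gamma(t,z,x)$ be random fields whose products with every $\chi\in C_c^\infty(\R^d)$ satisfy (H2)--(H4) with $V=\mathsf H^l(\R^d;\R^d)$, $l>2+d/2$. For every $\xi$ there are random times $\tau_1\le\tau_2\le\dots\le T$ and a process $X$ that is, on each $[0,\tau_j]$, the unique controlled solution of \eqref{eq:sde}. Moreover, $|X_{\tau_j}|\ge j$ on $\{\tau_j<T\}$.
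\item[ii)] Statements i) and ii) of Theorem \ref{T:main} also hold when $f$ is affine in $x$.
\end{itemize}
\end{corollary}

\begin{proof}
i) Let $X^j$ solve the equation whose coefficients are multiplied by a cutoff equal to one on the ball of radius $j$. Let $\tau_j=T\wedge\inf\{t:|X^j_t|\ge j\}$. Up to $\tau_j$, the approximations that define the integrals do not depend on the cutoff. So $X^j$ solves on $[0,\tau_j]$ both \eqref{eq:sde} and the equations with larger cutoffs. Theorem \ref{T:main} ii) shows that the $X^j$ are consistent. The same argument shows that any other controlled solution agrees with $X^j$ up to $\tau_j$.

ii) Uniqueness follows by multiplying $f$ by a random cutoff equal to one on the ranges of two given solutions. For existence, add a constant coordinate to make $f$ linear, and cut it off outside the unit ball. The solution that starts at zero is zero. By (R2), there is a least random integer $j$ for which the solution that starts at $\xi/j$ stays in the unit ball. Multiplying it by $j$ gives a solution of the original equation.
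\end{proof}

For instance, part i) applies to $\sigma(t,x)=g\big(t,x,\int_0^Tq(t,r)\,dW_r\big)$. Here $g$ is bounded and measurable, with bounded derivatives of all orders in its last two variables, and $q$ is a bounded measurable function such that $q(t,t+)$ exists for almost every $t$. This coefficient need not have any regularity in time, and it may depend on infinitely many future increments of $W$.

\subsection{Optimality of the exponents}

Both examples below use only a real Brownian motion. The second is a stochastic version of a construction of Davie \cite{Da}. In it, $f$ and $\xi$ are deterministic, so that an adapted $\sigma$ would give a unique adapted solution by It\^o's theorem. We do not decide the case $\kappa=2$.

\begin{proposition}\label{P:sharp}
\begin{itemize}
\item[i)] There is a real process $\sigma$, with $\|\sigma\|_{(1)}<\infty$ and trace zero, for which the equation $X_t=\int_0^t\sigma_s\,d^-W_s$ has no solution.
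\item[ii)] For every $\kappa<2$ there are a deterministic $f\in C_b^\kappa(\R^2;\cL(\R^2,\R^2))$ and an $\R^2$-valued integrand $\sigma$ in the second Wiener chaos, with trace zero, for which the equation $X_t=\int_0^tf(X_s)\sigma_s\,d^-W_s$ has two distinct controlled solutions.
\end{itemize}
\end{proposition}

\begin{proof}
Take $T=1$ and put $L_j=(2^{-j},2^{1-j}]$ for $j\ge1$.

i) Fix $j$, and choose $n$ such that $c=\sum_{i\le n}1/i\ge4^j$. In $L_j$, choose intervals $J_1<\dots<J_n$ and a number $\ell>0$ such that their mutual distances are at least $\ell$ and their total length is at most $\ell$. Cut each $J_i$ into $q$ equal pieces, and let $\eta_{i,1},\dots,\eta_{i,q}$ be the normalized increments of $W$ over them. Put
\[
F_j=q^{-1/2}\sum_{k=1}^q\prod_{i=1}^n\eta_{i,k},\qquad w^j_t=\frac1c\sum_{i=1}^n\frac{1_{J_i}(t)}{n+1-i}\,D_tF_j .
\]
By the central limit theorem, we can choose $q$ so that $P(|F_j|>1)\ge1/4$.

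The integrand $1_{J_i}DF_j$ has norm one and exactly $n-i$ future variables. Therefore $\|w^j\|_{(1)}^2=1/c\le4^{-j}$. We have $\nabla^\eps w^j=0$ for $\eps<\ell$. For $\eps\ge\ell$, the Cauchy--Schwarz inequality and \eqref{eq:fut} give
\[
E\int_0^1|\nabla_s^\eps w^j|\,ds\le(\ell/\eps)^{1/2}\|w^j\|_{(1)}\le2^{-j}.
\]
So $\sigma=\sum_jw^j$ has $\|\sigma\|_{(1)}<\infty$ and, by dominated convergence, trace zero.

Each $w^j$ is a step process, and $\int_{L_j}w^j_s\dot W^\eps_s\,ds\to F_j$ almost surely. If the forward integral of $\sigma$ existed, it would be a continuous process with increment $F_j$ over $L_j$. This would force $F_j\to0$, a contradiction.

\smallskip
ii) We may assume that $\kappa>5/3$. Fix $\beta\in(1/2,1/\kappa)$. Cut $L_j$ into consecutive thirds $J_{j,1},J_{j,2},J_{j,3}$ of length $\ell_j$, with normalized increments $\eta_{j,1},\eta_{j,2},\eta_{j,3}$. Let $e_1=(0,1)$, $e_2=(1,0)$ and $e_3=(0,-1)$. For $j\ge j_0$, where $j_0$ is chosen below, put
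\[
\sigma_t=j^{-\beta}\ell_j^{-1/2}\Big(\prod_{l\ne i}\eta_{j,l}\Big)e_i,\qquad t\in J_{j,i},
\]
and let $\sigma$ vanish elsewhere. Then $\|\sigma\|^2\le3\sum_jj^{-2\beta}<\infty$, so $\sigma\in\B(\R^2)$. The derivative $D_r\sigma_s$ vanishes unless $r$ and $s$ lie in different thirds of one $L_j$, where its $L^2(\Omega)$ norm is $j^{-\beta}/\ell_j$. Hence the trace is zero, because
\[
E\int_0^1|\nabla^\eps_s\sigma|\,ds\le C\sum_jj^{-\beta}\min(\eps/\ell_j,\ \ell_j/\eps)\longrightarrow0 .
\]

The process $Y=(Y^1,Y^2)=\delta_\cdot(\sigma)$ is continuous. Over $J_{j,i}$ it moves parallel to $e_i$, with total increment $G_je_i$, where $G_j=j^{-\beta}\eta_{j,1}\eta_{j,2}\eta_{j,3}$. In particular, $Y^2$ vanishes at the ends of $L_j$ and equals $G_j$ on $J_{j,2}$.

Let $G_j^*=\sup_{t\in L_j}|Y_{2^{-j},t}|$, which does not depend on the choice of $j_0\le j$. The variables $j^\beta G_j^*$ are identically distributed and have all moments. So, almost surely, $G_j^*=O(j^{-\beta+\epsilon})$ for every $\epsilon>0$. By the law of large numbers, $\sum_{j<l\le2j}|G_l|^{1+\kappa}$ is eventually at least a positive constant times $j^{1-\beta-\beta\kappa}$. Since $\beta\kappa<1$, we can fix $j_0$ so that the event
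\[
\Omega_0=\Big\{G_j^*\le1\ \text{ and }\ \sum_{l>j}|G_l|^{1+\kappa}\ge2G_j^*\ \text{ for all }j\ge j_0\Big\}
\]
has positive probability.

Let $\phi$ have compact support, be smooth away from zero, and equal $\operatorname{sgn}(y)|y|^\kappa$ on $[-1,1]$. For every $p_0>2$, the derivative $\phi'(Y^2)$ has finite $p_0/(\kappa-1)$-variation, and the remainder of $\phi(Y^2)$ has finite $p_0/\kappa$-variation. As $5/3<\kappa<2$, the process $\phi(Y^2)$ is controlled, with $p=p_0/(\kappa-1)<3$ for $p_0$ close to $2$. By Propositions \ref{P:int} and \ref{P:fwd}, $U=\int\phi(Y^2)\,dY^1$ is controlled, and it is the forward integral of $\phi(Y^2)$ times the first component of $\sigma$. Its increment over $L_l$ is $\phi(G_l)G_l$. Thus, on $\Omega_0$ and for $t\in L_j$ with $j\ge j_0$,
\[
U_t\ge\sum_{l>j}|G_l|^{1+\kappa}-G_j^*\ge G_j^*\ge|Y^2_t| .
\]
At later times $Y^2=0$ and $U$ is constant.

Finally, let $\chi$ be smooth, with $\chi(0)=0$ and $\chi=1$ outside $(-1,1)$. Put $\psi(x)=\phi(x^2)\chi(x^1/x^2)$, with $\psi(x^1,0)=0$. The function $\psi(x)-\phi(x^2)$ has compact support, is smooth away from the origin, and is homogeneous of degree $\kappa$ near it. So $\psi\in C_b^\kappa$. Define $f(x)v=(\psi(x)v^1,v^2)$. Since
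\[
\psi(0,Y^2)=0\qquad\text{and}\qquad\psi(1_{\Omega_0}U,Y^2)=1_{\Omega_0}\phi(Y^2),
\]
both $(0,Y^2)$ and $(1_{\Omega_0}U,Y^2)$ are controlled solutions. They differ almost surely on $\Omega_0$.
\end{proof}

\end{document}
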